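# No Clock Is Needed: Universal Computation in a Narrow Band by Asynchronous, Non-Cooperative Tile Self-Assembly

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inside a band of fixed width, the assemblies that a system of the abstract Tile Assembly Model (aTAM) can produce are described by a finite automaton. It was recently shown that making all attachments synchronous restores Turing universality in such a band, even without cooperative binding. This suggests that a global clock can pay for both the missing room and the missing cooperation.

We prove that the clock is not needed. Under its usual stochastic kinetics, the asynchronous aTAM simulates any Turing machine at temperature 1, in a band of constant width. With probability at least $1-\varepsilon$ the whole run is simulated correctly, even if it is infinite. No tuning is required: one system works for all tile concentrations within a prescribed ratio of each other, and more generally for all independent attachment delays with bounded means and variances. Synchronous assembly is a special case. The simulation takes singly exponential time, and we prove that exponential time is needed merely to move information along a band.

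## 1 Introduction and Outline

Winfree's aTAM [16] simulates Turing machines by using two resources. The first is cooperation: at temperature 2, a tile can be made to wait for two neighbors. The second is room: the tape is laid out across an assembly that widens as the computation proceeds.

There is strong evidence that each is needed. At temperature 1 in the plane, error-free simulation inside a bounded rectangle is impossible [12], and directed systems are not universal [10, 11]. Cook, Fu and Schweller [6] simulate time-bounded machines at temperature 1 with small error, but their tile set grows with the time bound and their assemblies are wide. In a band of fixed width, the Window Movie Lemma [9] applies to every cross-section, and at any temperature the productions form an $\omega$-regular set [2].

Becker, Drake, Durbin, Ollinger, Orlina and Patitz [2] showed that both resources can be traded for a third, a global clock. In the synchronous model (syncTAM) of [4], they simulate two-counter machines within 19 columns, even at temperature 1. A counter is stored as the exact delay between two growing paths, so a single late attachment can corrupt it. Molecules have no such clock. The study of limited synchronization in [3] was motivated by the search for behaviors that survive between the synchronous and asynchronous extremes.

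We show that narrow, non-cooperative, universal computation survives all the way to the asynchronous extreme, once attachment times are random instead of adversarial. The finite-automaton description tells us which assemblies are *possible*. It does not limit which assemblies are *likely*. We are not aware of an earlier universality result for the asynchronous aTAM in constant width, at any temperature or for any choice of concentrations.

There are three obstacles. Delays are noisy, and the noise accumulates forever. The mean speed of a path is unknown, and changes whenever its tile types change, so a path that carries information cannot keep exact time. Finally, at temperature 1 no tile can wait for another, and every race between two short paths can go either way.

Several ingredients come from earlier work. Storing numbers as delays appears in [2] and in one-dimensional freezing cellular automata [8, 13]. Computing with the meeting points of signals is the idea behind signal machines [7]. Coding a stack as a point of a Cantor set is classical [14]. Reading geometry by a race between two paths comes from [6], and making the errors of an unbounded computation summable is familiar from reaction networks [15]. Independence from concentrations was studied for random number generation in [5]. What we add is a way to lock a path that carries information to one that carries none, and a planar scheme in which unknown speeds cancel exactly.

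Our band is very wide, and we make no attempt to narrow it. We do not address intrinsic universality, the other subject of [2].

Section 2 gives the definitions, and Section 3 states the results and sketches the construction. Section 4 builds the components. Section 5 assembles them into one round of growth, and Section 6 uses rounds to simulate a machine. Section 7 proves the lower bound.

## 2 Preliminary Definitions and Models

### 2.1 The abstract Tile Assembly Model

A *tile type* is a unit square with a glue on each side, and a glue has a label and a nonnegative integer strength. An *assembly* places tiles on a connected subset of $\mathbb Z^2$. A *system* $(T,\sigma,\tau)$ consists of a finite set $T$ of tile types, a finite stable seed assembly $\sigma$, and a temperature $\tau$. A type is *attachable* at an empty site if the glues it matches on neighboring tiles have total strength at least $\tau$. An assembly is *producible* if it arises from $\sigma$ by a finite or infinite sequence of attachments.

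A system is *$k$-band bounded* if all its producible assemblies lie in $\mathbb Z\times\{-k,\dots,k\}$. This is the notion of [2], with the band drawn horizontally.

### 2.2 Kinetics

A *kinetics* assigns to each tile type $\theta$ a probability law $\mu_\theta$ on $(0,\infty)$. Every pair $(v,\theta)$ of a site and a type receives an independent *delay* $\xi(v,\theta)$ with law $\mu_\theta$. If $\theta$ first becomes attachable at $v$ at time $t$, it is placed at time $t+\xi(v,\theta)$, provided that $v$ is still empty. Ties are broken arbitrarily. The *final assembly* consists of all tiles ever placed.

**Definition 2.1.** For an integer $B\ge1$, a kinetics is *$B$-balanced* if every $\mu_\theta$ has mean in $[1,B]$ and variance at most $B^2$.

With exponential laws, this is the continuous-time model of [1], in which the rate of a type is proportional to its concentration. After a change of time unit, it is $B$-balanced whenever no two concentrations differ by a factor of more than $B$. We call the case in which all rates equal 1 the *standard kinetics*. Its sequence of attachments is the Markov chain of [6]. When all delays equal 1 we obtain the syncTAM, which is 1-balanced.

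### 2.3 Additional definitions

Let $M$ be a deterministic Turing machine, and let some tile types be labeled by transitions of $M$.

**Definition 2.2.** An assembly *transcribes* the run of $M$ on $w$ if the following hold. Each column contains at most one labeled tile. The labels, read from left to right, are the transitions of the run. The assembly is finite exactly when the run is.

## 3 Overview of the Results

### 3.1 Universal computation in a band

**Theorem 1.** *For every $B$ there is $k=O(B^{11})$ with the following property. Given a Turing machine $M$, an input $w$ and a rational $\varepsilon>0$, one can compute a $k$-band bounded, temperature 1 system with a single seed tile such that, under every $B$-balanced kinetics, with probability at least $1-\varepsilon$:*

1. *the final assembly transcribes the run of $M$ on $w$, and*
2. *for every $i$, the $i$-th labeled tile is placed by time $2^{O(|w|+i)}\varepsilon^{-O(1)}$.*

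The constants in item 2 depend only on $B$ and $M$. The input can also be supplied in the seed. Taking $M$ universal in the next theorem gives one tile set for all computations.

**Theorem 2.** *Fix $B$ and $M$, and let $k$ be as above.*

*(a) There is one tile set such that, from $w$ and $\varepsilon$, one can compute a seed giving a $k$-band bounded temperature 1 system that satisfies item 1 with probability at least $1-\varepsilon$ under every $B$-balanced kinetics.*

*(b) If we only consider $B$-balanced kinetics in which all means equal 1, the same holds for items 1 and 2 together.*

**Corollary 3.** *There is a constant $k$ such that the following is undecidable. Given a temperature 1 system whose probability of leaving the $k$-band under the standard kinetics is either at most $0.01$ or at least $0.99$, determine which is the case.*

Some error is unavoidable here. Under the standard kinetics, every finite producible assembly appears with positive probability. The probability of leaving the band is therefore zero exactly when the system is $k$-band bounded, and that is decidable [2, Lemma 1].

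### 3.2 Exponential time is necessary

**Theorem 4.** *Fix a tile set $T$, a temperature $\tau$, and exponential delays with rates at most 1. For each $w\in\{0,1\}^n$, let $\sigma_w$ be a seed in the negative columns such that $(T,\sigma_w,\tau)$ is $k$-band bounded. Suppose that one function recovers $w$, with probability at least $2/3$ for every $w$, from the tiles in the nonnegative columns at time $t$. Then $t+1=\Omega(2^{n/(2k+1)})$, with a constant depending only on $k$ and $|T|$.*

Theorem 2(b), applied to a machine that scans its input, performs this task in time $2^{O(n)}$. So a cross-section of a sufficiently wide band can carry $\Theta(\log t)$ bits by time $t$, and no more. The upper bound is a stochastic counterpart of the logarithmic bounds known for freezing automata [8, 13].

### 3.3 Sketch of the construction

The assembly grows in *rounds*. A round starts at a point called the *origin*, with three *marks* at distances $U_1<U_2<U_3$ to its left.

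From the origin, a *timer* grows to the right while a *reader* grows to the left. At each mark the reader launches a *chaser*, which grows to the right and catches the timer. The catches create new marks, and the last one is the next origin. Chaser $j$ makes its catch at distance about $\lambda U_j$, where $\lambda$ is a large number determined by the speeds. A round thus makes an enlarged mirror image of the marks. Because the scale grows geometrically, both the relative errors and the failure probabilities are summable.

The two ratios $U_1/U_3$ and $U_2/U_3$ encode two stacks. Chasers come in two speeds, giving factors $\lambda_0$ and $\lambda_1$. If one chaser uses a different speed from the others, its mark is rescaled by $\rho=\lambda_1/\lambda_0$ or by $1/\rho$. We do not know $\rho$, but these two operations are exact inverses whatever its value. That is enough to push and pop.

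This cancellation requires different chasers, in different control states, to have *exactly* the same mean speed. We achieve this by pairing each with a *pacemaker*, a periodic path that carries no state and whose tile types are shared. The path that carries the state keeps testing whether it is ahead of its pacemaker, and slows down when it is.

## 4 Gadgets and Runners

### 4.1 Lanes, cells and gadgets

Put
$$K=100B,\qquad H=2K^{11},\qquad h=2H+1,\qquad L=200h,\qquad k=33h.$$
*Lane* $\ell$ consists of the rows within distance $H$ of row $h\ell$, which is its *base row*. We use lanes $-32$ to $32$. *Cell* $y$ consists of columns $yL$ to $yL+L-1$. In Sections 4 to 6, positions are measured in cells and time in units of $L$. Constants in $O(\cdot)$ depend only on $B$ unless stated otherwise.

A *gadget* is a finite rooted tree drawn in the grid inside one cell. Each vertex has its own tile type, and each edge has its own strength 1 glue. The root has an input glue facing a neighboring cell. Some leaves are *exits*, which present the input glue of a specified gadget to a neighboring cell. That gadget is *entered* when the exit is placed.

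Every tile type has one input side. By induction, every tile attaches through that side to its parent. Input glues are therefore never exposed, and nothing grows backward. A branch whose next site is occupied stops for good.

We use three kinds of gadget. We describe them for rightward travel, with the root at $(0,0)$ on a base row. Leftward gadgets are mirror images.

- A **step** of *weight* $\omega$, where $1\le\omega\le K^{11}$, is a path of exactly $\omega L$ tiles ending in an exit at $(L-1,0)$. It follows the base row, except for bumps of width 2 and height at most $H$ in columns $3$ to $L-4$. These can add any even number of tiles up to $H(L-6)$, which is enough. A step may also have a *tooth*, a vertical branch from $(1,0)$ to the base row of an adjacent lane.

- A **probe** of weight $\omega\ge K$, *aimed* at another lane, is a step of weight $\omega$ with an added branch called the *finger*. The finger leaves $(1,0)$ and runs along column 1 to the far boundary row of the target lane. It returns along column 2 to the row next to the base row, follows that row to column $L-1$, and ends in a second exit at $(L-1,0)$. The bumps are put on the other side. The two exits compete for one site, and exactly one of them *wins*. They may call different gadgets.

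- A **junction** follows its base row to the middle of the cell, where it has a vertical trunk. Arms leave the trunk along the base rows of specified lanes and end in exits on the left or right.

A *route* is the path from the root of a step or probe to an exit. In a probe, the route that avoids the finger is the *default*. The *passage time* of a route in a given cell is the sum of the delays of its tiles, and its *pace* is the mean of this sum. A route of weight $\omega$ has pace in $[\omega,B\omega]$. A finger route has between $L$ and $2L$ tiles, so its pace is at most $2B$. A completed route leaves a tile of its own lane in every column of the cell.

A finger is *blocked* if, when the probe is entered, one of its sites in column 1 is already occupied. It then cannot win. It is *clear* if no other gadget takes any of its sites before it does.

### 4.2 Runners

Every component has a *sign*, $+$ or $-$. We describe sign $+$. Components of sign $-$ are their reflections in row 0, with separate tile types.

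A **passive runner** is a step whose exit calls the same step again. There are four for each sign.

| passive runner | direction | weight | pace |
|---|---|---|---|
| reader's pacemaker | left | $K^{10}$ | $p_R$ |
| chaser's pacemaker, type 0 | right | $K^2$ | $p_0$ |
| chaser's pacemaker, type 1 | right | $K^3$ | $p_1$ |
| timer | right | $K^4$ | $p_T$ |

Pacemakers have downward teeth. A passive runner uses the *same tile types* in every lane and every round in which it appears. Its pace is unknown, but always the same.

An **agent** is a chain of probes in one lane. Agents and junctions get separate tile types for each use, so they can carry finite information. A **hunter** is an agent that repeats one probe of weight $K$ until its finger wins, and then enters a junction.

A **paced runner** in lane $a$ that *watches* a lane $a'<a$ has two parts, started in the same cell by one junction. The first is a pacemaker in lane $a+2$. The second is an agent in lane $a$ that alternates between two probes:

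- a *tooth probe* of weight $K$, aimed at lane $a+1$;
- a *watch probe*, aimed at lane $a'$. Its weight is $K^{11}$ if the finger of the preceding tooth probe won, and $K$ otherwise.

When the watch finger wins, the agent becomes a hunter aimed at lane $a+2$. The hunter's junction *closes* the paced runner. Note that a tooth probe can cut a tooth short but cannot delay the pacemaker.

Each agent and junction will be called only in one prescribed lane, and a passive runner never changes lane. All the systems we build from these gadgets are therefore $k$-band bounded, whatever the assembly sequence.

### 4.3 Regular delays

All the probability theory in the construction is contained in one event. Let $X>0$ and $\delta=X^{2/3}$. A cell is *erratic* for a route if the passage time there is not within a factor 2 of the pace. The delays are *regular at scale $X$* if the following hold in cells $-X$ to $X$, for every gadget and every lane in which it is used.

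- **(R1)** In each cell, the delays of all the tiles of the gadget sum to at most $\delta$.
- **(R2)** For each route and each progression $I$ of cells with difference 1 or 2, the total passage time over $I$ is within $\delta$ of $|I|$ times the pace.
- **(R3)** For each route, each interval $I$ contains at most $|I|/100+\delta$ erratic cells.

These conditions concern the variables $\xi(v,\theta)$ alone, whether or not the tiles are ever placed.

**Lemma 5.** *Suppose there are $G$ gadgets and the kinetics is $B$-balanced. With probability $1-O(GZ^{-1/3})$, the delays are regular at every scale $X\ge Z$ that is a power of 2.*

*Proof.* Fix $X$, a gadget and a lane. The sums in (R1) and the passage times have bounded means and variances, and they are independent from cell to cell. By Chebyshev's inequality and a union bound, (R1) fails with probability $O(X/\delta^2)$. Kolmogorov's maximal inequality gives the same bound for (R2).

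A route of $n\ge L$ tiles has, in the original time units, mean at least $n$ and variance at most $nB^2$. A cell is thus erratic with probability at most $4B^2/n\le1/100$. Kolmogorov's inequality for the indicators of erratic cells gives the same bound for (R3). Now sum $X/\delta^2=X^{-1/3}$ over the scales. ∎

### 4.4 Behavior of runners

Assume regularity at a large scale $X$ that covers all the cells concerned. Assume also that no other growth gets in the way of the runners being discussed, except as stated. Section 5 verifies this for each use.

A runner *follows* a line in the position–time plane if it enters each cell within $O(\delta)$ of the time given by the line. The *slope* of the line is the time per cell of progress. Whenever the default wins, an agent crosses the cell in the default's passage time. By (R2), a passive runner follows a line whose slope is its pace. Until a finger wins, so does an agent that repeats one probe. An agent that alternates between two probes follows a line with their average pace.

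We also have the following fact.

> **(F)** If one of an agent's fingers is clear throughout $20\delta$ consecutive cells, the agent cannot cross them without that finger winning.

Indeed, each agent we use has at most six routes in play, so by (R3) at most $7.2\delta$ of these cells are erratic for one of them. The finger is used in at least $10\delta-1$ of the cells. In a cell that is not erratic, the finger takes time at most $4B$, while the default takes at least $K/2>4B$.

**Lemma 6 (Catching).** *Suppose an agent follows a line of slope $p$, and aims a finger, at least in every other cell, at a passive runner with the same direction. Suppose this runner starts in or before the agent's first cell and follows a line of slope at least $p+1$. Let $y^*$ be the position where the lines meet, or the agent's first cell if that comes later. Then the finger first wins within $O(\delta)$ cells of $y^*$, and the passive runner never leaves that cell.*

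*Proof.* Until $O(\delta)$ cells before $y^*$, the passive runner enters each cell more than $\delta$ before the agent. By (R1) its route is then complete, and the finger is blocked. From $O(\delta)$ cells after $y^*$, the passive runner enters each cell more than $\delta$ after the agent, if at all. The finger is then clear, and (F) applies. A winning finger occupies the site $(1,0)$ of the passive runner's route. ∎

**Lemma 7 (Pacing).** *The agent of a paced runner follows the line of its pacemaker. If the watch finger is blocked before some cell $y$ and clear after it, the runner closes within $O(\delta)$ cells after $y$, on this line. If the finger is clear from the start, it closes within $O(\delta)$ cells. In both cases the pacemaker is stopped before the cell of the closing junction.*

*Proof.* Let $p$ be the pacemaker's pace, so that $K^2\le p\le K^{11}/100$. For each cell up to the first win of the watch finger, let $\Delta$ be the agent's entry time minus the pacemaker's. By (R1), $|\Delta|\le\delta$ in the first cell, and $\Delta$ changes by at most $\delta$ per cell.

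Consider $n$ consecutive cells with $\Delta>\delta$. In each, the tooth is present when the agent arrives, so tooth fingers are blocked. After at most two cells the agent uses only defaults of weight $K$. By (R2), it spends at most $BKn+O(\delta)\le pn+O(\delta)$ on these cells. So $\Delta$ increases by at most $O(\delta)$ along them.

Now consider $n$ consecutive cells with $\Delta<-\delta$. In each, the agent's gadget is finished before the pacemaker arrives, so tooth fingers are clear. Pair each tooth probe with the following watch probe. By (R3), at least $n/3-O(\delta)$ of these pairs contain no erratic cell. In such a pair the tooth finger wins, and the default of weight $K^{11}$ takes time at least $K^{11}/2$. The agent therefore spends at least $K^{11}n/6-O(\delta)\ge pn-O(\delta)$. So $\Delta$ decreases by at most $O(\delta)$ along these cells.

Hence $\Delta=O(\delta)$ throughout. Once the watch finger is clear, it wins within $20\delta$ cells by (F). The hunter then starts within $O(\delta)$ of the pacemaker's line, with pace at most $BK\le p-1$. Lemma 6 finishes the proof. ∎

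## 5 One Round of Growth

### 5.1 Ready positions

Put $b_j=21-6j$, so that $(b_1,b_2,b_3)=(15,9,3)$. Suppose a junction, the *origin*, is being entered in lane 15 of cell $o$. Let $0=U_0<U_1<U_2<U_3$ be integers, and call cell $o-U_j$ *mark $j$*. A tile is *old* if it is neither the root of the origin nor a descendant of that root. Old tiles may still be growing.

We call this a *ready position of sign $+$* if the following hold.

- **(P1)** For $j=1,2,3$, every column of every cell strictly between marks $j$ and $j-1$ already has a tile in one of the lanes $b_j,\dots,18$.
- **(P2)** No old tile will enter another junction. Moreover, with $o^-=o-U_3-U_3^{3/4}$, no old tile is ever placed
  - in a cell $\ge o$,
  - in a lane $\ge19$ of a cell $\ge o^-$,
  - in a lane $\ge b_j$ of a cell in $[o^-,\,o-U_j)$, for $j=1,2,3$, or
  - in a lane $\le0$ of a cell $\ge o-U_1/2$.

Seen from above, the old tiles form a staircase that drops at each mark as one travels left. Ready positions of sign $-$ are defined by reflection.

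### 5.2 The runners of a round

A round is specified by three pacemaker types $e_1,e_2,e_3\in\{0,1\}$. The origin starts *timer 1* to the right in lane $-6$, and starts the *reader* to the left.

The reader has phases $1,2,3$. Phase $j$ is a paced runner in lane 21 that watches lane $b_j$. Its closing junction launches *chaser $j$* to the right and, if $j<3$, starts phase $j+1$.

Chaser $j$ has phases $0,\dots,j$. Each is a paced runner with a pacemaker of type $e_j$, and each closing junction starts the next phase. The lanes are as follows.

| $i$ | timer $i$ | chaser 1, phase $i$ | chaser 2, phase $i$ | chaser 3, phase $i$ |
|---|---|---|---|---|
| 0 | | 24 | 27 | 30 |
| 1 | $-6$ | $-3$ | 0 | 3 |
| 2 | $-12$ | | $-9$ | $-6$ |
| 3 | $-18$ | | | $-15$ |

In phase $i<j$, chaser $j$ watches the lane that it will use in phase $i+1$. In phase $j$ it watches the lane of timer $j$. The junction closing that phase is called *catch $j$*. Catches 1 and 2 start timers 2 and 3. Catch 3 is the origin of the next round, which has sign $-$.

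Measure the position $y$ from $o$, and the time $t$ from the entry of the origin. The intended lines are
$$\text{reader: } t=-p_Ry,\qquad \text{timers: } t=p_Ty,\qquad \text{chaser } j:\ t=p_RU_j+p_{e_j}(y+U_j).$$
The line of chaser $j$ meets that of the timers at
$$y_j=\lambda_{e_j}U_j,\qquad\text{where}\quad \lambda_e=\frac{p_R+p_e}{p_T-p_e}.$$
Put $y_0=0$ and $\rho=\lambda_1/\lambda_0$. The ranges of the paces give
$$K^6/B\le\lambda_0\le4BK^6,\qquad 1+K^{-2}\le\rho\le2. \tag{1}$$
For the bound on $\rho$, write it as the product of $(p_R+p_1)/(p_R+p_0)\in[1,1.01]$ and $1+(p_1-p_0)/(p_T-p_1)\in[1+1/(2BK),\,1.02]$.

### 5.3 Correctness of a round

**Lemma 8.** *Consider a ready position with $0\le o-U_3\le U_3$, where $U_3$ exceeds a constant depending only on $B$. Suppose that the six differences $U_j-U_{j-1}$ and $y_j-y_{j-1}$ are at least $U_3^{5/6}$, and that the delays are regular at the least power of two $X\ge K^7U_3$.*

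*Then catch $j$ occurs at position $y_j+O(U_3^{2/3})$, and the round takes time $O(U_3)$. Catch 3 is entered in a ready position of the opposite sign, whose marks $1,2,3$ are the cells of catch 2, catch 1 and the previous origin.*

*Proof.* Here $\delta=O(U_3^{2/3})$. Call a quantity *large* if it is at least $U_3^{3/4}$, so that it exceeds every $O(\delta)$ error.

*The reader.* By (P2), its lanes 21 to 23 are free. Phase $j$ starts to the left of mark $j-1$. Its watch finger is blocked before mark $j$ by (P1), and is clear for a large distance after mark $j$ by (P2). By Lemma 7, phase $j$ closes within $O(\delta)$ cells past mark $j$, on the reader's line. So chaser $j$ starts within $O(\delta)$ of its own line.

*The chasers.* Let *strand 0* be timer 1, and for $j=1,2$ let *strand $j$* be chaser $j$ followed by timer $j+1$. We add the chasers one at a time and prove the following by induction on $j$:

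- chaser $j$ follows its line;
- its phase $i$ closes at $y_i+O(\delta)$;
- it affects the routes of earlier strands only by stopping timer $j$.

The line of chaser $j$ trails that of strand $j-1$ by $(p_R+p_{e_j})(U_j-U_{j-1})$ at position $-U_{j-1}$, and by $(p_T-p_{e_j})(y_j-y_{j-1})$ at position $y_{j-1}$. Both lags are large, and the lag is affine in between. Up to position $y_{j-1}+O(\delta)$, chaser $j$ therefore reaches each cell after strand $j-1$ has finished growing there.

In phase 0, chaser $j$ runs above all earlier junctions of the round. To the left of $o$, its watch finger is blocked by the reader's tiles in lane 21. Those tiles are present even just after the launch, because the reader's winning routes and junction arms are ancestors of the chaser. For $j>1$, the finger is then blocked by phase 0 of chaser $j-1$, until that phase closes. In a phase $1\le i<j$, the finger is blocked by strand $j-1$, which runs three lanes below.

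Thus, in each phase $i<j$, the finger is blocked until the junction of strand $j-1$ near $y_i$. (For $j=1$ this junction is the origin.) Its behavior in that junction's cell is immaterial, since a closing junction always lies in a later cell than the winning finger. Beyond that junction, the table shows that strand $j-1$ runs three lanes below the watched lane. Its pacemaker, if any, is one lane below the watched lane. Earlier strands are lower still or have been stopped. Hence the finger is clear, and so is the space needed by the closing junction and the next phase. By Lemma 7, phase $i$ closes at $y_i+O(\delta)$, on the chaser's line.

In phase $j$ there is nothing between the chaser and timer $j$. That timer follows the timers' line, since it was started by the origin or by catch $j-1$. By Lemma 6 the watch finger stops it at $y_j+O(\delta)$, and Lemma 7 gives catch $j$ within $O(\delta)$ more cells. The lane of timer $j+1$ is free. This completes the induction.

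*The new position.* Regard the origin as catch 0. Between catches $j-1$ and $j$, timer $j$ covers an initial stretch of cells in lane $-6j$. Phase $j$ of chaser $j$ covers the rest, in lane $3-6j=-b_{4-j}$. The routes concerned are complete when catch 3 is entered. This is the reflection of (P1).

For (P2), the analysis above shows that the tiles of this round lie

- in lanes $\ge3$ to the left of $o$;
- in lanes $\ge-6j$ to the left of catch $j$, for $j=1,2,3$;
- in lanes $-18$ to $-13$ in the right half of the stretch between catches 2 and 3.

Every agent has closed, and every passive runner has an obstacle ahead of it in a cell before catch 3. Whatever these gadgets still place stays within the same limits and enters no junction. Tiles that were already old avoid all cells $\ge o$, and avoid lanes $\le0$ in cells $\ge o-U_1/2$. Finally, $U_1/2\ge U_3^{5/6}/2$ exceeds the $3/4$ power of the new value of $U_3$. Together these facts give the reflection of (P2). ∎

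### 5.4 Test rounds

A *test round* compares $U_1/U_3$ with a rough threshold. It has $e_1=e_2=e_3=0$, and only the beginning of chaser 3 is changed.

The reader's last junction starts the usual pacemaker in lane 32, which we call $P$. In lane 30 it starts a *slow agent*, which repeats a probe of weight $K^3$ aimed at lane 3. When that finger wins, a junction starts a *fast agent* in lane 3. The fast agent alternates between two probes of weight $K$, aimed at lanes 32 and $-6$.

- If the finger aimed at lane 32 wins first, the *result* is 1. A junction starts phase 1 of chaser 3.
- If the finger aimed at lane $-6$ wins first, the result is 0. A junction starts a hunter in lane $-6$ aimed at lane 32. The hunter's junction starts phase 2 of chaser 3.

Chaser 3 carries the result in its tile types.

**Lemma 9.** *Under the hypotheses of Lemma 8, and if $U_2\ge U_3/2$, the conclusions of Lemma 8 hold for a test round. The result is 0 if $U_1/U_3\le\frac34K^{-7}$, and it is 1 if $U_1/U_3\ge\frac32K^{-3}$.*

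*Proof.* The pacemaker $P$ follows the line of chaser 3. The slow agent has pace $q\in[K^3,BK^3]$, so it trails this line. As in Lemma 8, it closes at position $O(\delta)$. It then trails $P$ by $(q-p_0)U_3+O(\delta)$. The fast agent has average pace $f\in[K,BK]$, so its line meets that of $P$ at
$$y^*=\frac{q-p_0}{p_0-f}\,U_3 .$$
The fraction lies in $[K/(2B),\,2BK]$. By (1),
$$K^{-7}\lambda_0U_3\le y^*\le K^{-3}\lambda_0U_3 .$$

Nothing but $P$ lies above the fast agent. By Lemma 6, its upward finger wins at $y^*+O(\delta)$, unless the other finger has won already. In particular, the agent is never more than $O(\delta)$ ahead of the line of chaser 3. As in Lemma 8, its downward finger is then blocked until strand 2 changes lane at $y_1+O(\delta)$, and is clear afterwards. So the first win occurs at $\min(y^*,y_1)+O(\delta)$. Since $y_1=\lambda_0U_1$, the result is as claimed.

If the result is 1, then $P$ has been stopped, and phase 1 starts on the line of chaser 3 at a position at most $y_1+O(\delta)$.

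If the result is 0, the hunter starts at a position at most $y^*+O(\delta)$, trailing $P$ by at most $p_0y^*+O(\delta)$. It gains at least $p_0/2$ per cell. By Lemma 6 it stops $P$ before position $3y^*+O(\delta)$, which is a large distance before $y_2\ge\lambda_0U_3/2$. Phase 2 then starts on the line of chaser 3.

In both cases the round ends as in Lemma 8. The extra gadgets respect the limits on lanes listed in that proof. ∎

## 6 Simulating a Turing Machine

### 6.1 Two stacks

In a ready position of sign $s$, define
$$x_s=U_1/U_3,\qquad x_{-s}=1-U_2/U_3 .$$
These are the relative distances of the two inner marks from the two ends. Ignore the error term of Lemma 8 for now. The new distances are $y_3-y_2$, $y_3-y_1$ and $y_3$, and the sign flips. So a round with $e_1=e_2=e_3$ preserves both $x_+$ and $x_-$. We call it *idle*.

Let $\rho_s$ be the value of $\rho$ for sign $s$. It is the same in all rounds of that sign, because the passive runners are shared. For $j=1,2$, we have
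$$y_j/y_3=\rho_s^{\,e_j-e_3}\,U_j/U_3 .$$
Setting $e_j=0$ and the other two types to 1 divides this ratio by $\rho_s$ and preserves the other ratio. Setting $e_j=1$ and the other two to 0 multiplies it by $\rho_s$.

Therefore, leaving $x_{-s}$ unchanged, we can apply to $x_s$ either of the maps
$$N(x)=x/\rho_s,\qquad F(x)=1-(1-x)/\rho_{-s},$$
or the exact inverse of either. The map $N$ uses a round of sign $s$, and $F$ uses a round of sign $-s$. We can also test $x_s$ in a round of sign $s$. Idle rounds are inserted to obtain the required sign.

Let $\eta=K^{-2}$, and let $r$ be the least integer with $(1+\eta)^{-r}\le K^{-7}/2$. An empty stack may be represented by any value in $(0,1/8]$. The operations are as follows.

- **Push 1:** apply $F$, then apply $N$ $r$ times.
- **Push 0:** apply $F$, then apply $N$ $2r$ times.
- **Pop:** apply $N^{-1}$ $r$ times and test. The result is the popped bit. If it is 0, apply $N^{-1}$ another $r$ times. Finally apply $F^{-1}$.

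By (1), $F$ maps $(0,1/8]$ into $[\eta/2,\,9/16]$. A push therefore ends in $[\gamma_0,1/8]$, where $\gamma_0=\eta\,2^{-2r-1}$. At the test in a pop, the value is at least $\eta/2\ge2K^{-3}$ if the top bit is 1. It is at most $K^{-7}/2$ if the top bit is 0. So the test returns the top bit, and a pop exactly undoes the matching push. At all times both values are at most $9/16$, and at most one exceeds $1/8$. The marks thus stay in order.

A finite control with two binary stacks simulates each step of $M$ in a bounded number of operations. We use fixed-length codes for tape symbols and for bottom markers, so an empty stack is never popped. The control state is held in the tile types of the origin, the reader's agent and chaser 3's agent, together with their junctions. It is updated at catch 3.

For each simulated step, we label the root of one origin with the transition taken. When $M$ halts, the next origin has no exits.

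### 6.2 Correctness of the construction

For either stack, let $x_t$ be the *ideal* value after $t$ rounds, obtained by applying the maps exactly. Let $\tilde x_t$ be the value given by the actual marks. Let $D_t$ be the product of the slopes of the maps applied to this stack so far. Let $z_t$ be the value of $U_3$ after $t$ rounds.

**Lemma 10.** *Start from a ready position with $o=U_3=Z$ and $|\tilde x_0-x_0|\le1/Z$. Suppose that all ideal values are at least $\gamma$, where $\gamma\le\gamma_0$, and that $D_t\le D$ for all $t$, where $D\ge1$. Suppose that $Z\ge C(D/\gamma)^6$ for a suitable $C=C(B)$, and that the delays are regular at all scales $X\ge Z$ that are powers of 2.*

*Then Lemma 8 or Lemma 9 applies to every round, and*
$$|\tilde x_t-x_t|\le\gamma/4,\qquad 1000\,z_t\le z_{t+1}\le K^7z_t .$$
*A test returns 0 if the ideal value is at most $K^{-7}/2$, and 1 if it is at least $2K^{-3}$.*

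*Proof.* We use induction on the rounds. Suppose the claims hold up to the start of the round with scale $z_t$.

The errors are at most $\gamma/4$, and at most $\gamma/2$ after applying the next map exactly. So all six differences in Lemma 8 are at least $\gamma z_t/2\ge z_t^{5/6}$. Mark 3 is in cell $z_0+\dots+z_{t-1}\le z_t$. In a test round the other stack has ideal value at most $1/8$, so $U_2\ge U_3/2$. Thus Lemma 8 or 9 applies. The bounds on $z_{t+1}$ follow from (1). The claim about tests follows from Lemma 9, since $\gamma\le K^{-7}$.

If $g$ is the affine map applied in this round, then $\tilde x_{t+1}=g(\tilde x_t)+O(z_t^{-1/3})$, while $x_{t+1}=g(x_t)$. The slope of $g$ is $D_{t+1}/D_t$. Hence
$$\frac{\tilde x_{t+1}-x_{t+1}}{D_{t+1}}=\frac{\tilde x_t-x_t}{D_t}+\frac{O(z_t^{-1/3})}{D_{t+1}} .$$
Every slope is at least $1/2$, so $D_{i+1}\ge2^{-i-1}$. Also $z_i\ge1000^iZ$. Summing gives
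$$|\tilde x_{t+1}-x_{t+1}|\le D\Big(Z^{-1}+O(Z^{-1/3})\sum_{i\ge0}2^{i+1}10^{-i}\Big)=O(DZ^{-1/3}),$$
which is at most $\gamma/4$ for a suitable $C$. ∎

### 6.3 Seed structure

Given $U_1<U_2<U_3=Z$, the *staircase* is the following path. It starts in cell 0 on the base row of lane 3. It climbs to lane 9 in the middle of cell $Z-U_2$, and to lane 15 in the middle of cell $Z-U_1$. It ends by entering an origin in cell $Z$. This is a ready position of sign $+$.

**Proof of Theorem 1.** Start with two empty stacks, $x_+=x_-=1/8$. The control first pushes $w$ and then simulates $M$. The staircase is grown from a single seed tile, with a new tile type at each site.

At any time, the maps applied to a stack reduce, after cancelling inverses, to a composition of $N$'s and $F$'s. So $D_t\le1$, and Lemma 10 applies with $D=1$ and $\gamma=\gamma_0$.

There are $G=O(|w|+1)$ gadgets, where the constant depends on $M$ and $B$. Choose a sufficiently large power of two $Z=O((G/\varepsilon)^3)$. By Lemma 5, the regularity required by Lemma 10 holds with probability at least $1-\varepsilon/2$. On this event every round is correct, so the labeled origins spell out the run. If $M$ halts, the last origin starts nothing and all other runners have been stopped, so the assembly is finite.

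By Markov's inequality, the staircase is complete by time $O(Z/\varepsilon)$, except with probability $\varepsilon/2$. Step $i$ of $M$ is reached after $O(|w|+i)$ rounds, and round $t$ takes time $O(K^{7t}Z)$. This gives item 2. ∎

**Proof of Theorem 2.** The seed is now the whole staircase, built from a fixed set of tile types whose only exposed glue enters the origin. The number of gadgets does not depend on $w$ or $\varepsilon$.

(b) When all means equal 1, the pace of each passive runner equals its weight, so $\rho_+=\rho_-$ is a known rational number. Compute the ideal values of stacks that already hold the initial configuration, and round the marks to whole cells. Then $D=2^{O(|w|)}$. Lemmas 5 and 10 apply with $Z=2^{O(|w|)}\varepsilon^{-3}$, and we conclude as before.

(a) The values $\rho_\pm$ are now unknown, so we use a code that does not depend on them. Let $\nu\ge1$ be the number of $w$ in a standard enumeration, and put $R=K^{3\nu}$. Start from $x_+=2^{-R}$ and $x_-=1/8$. The control pushes a bottom marker on stack $-$. It then repeats three actions until the test returns 1: apply $N^{-1}$ to $x_+$, push a 1 on stack $-$, and test $x_+$.

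We apply Lemma 10 with $\gamma=\min(\gamma_0,2^{-R})$ and $D=2^R$, defining the ideal values from the test results that actually occur. The loop stops after $i$ iterations, where
$$K^{-7}/2<2^{-R}\rho_+^{\,i}<4K^{-3}.$$
By (1), $K^{-2}\le\log_2\rho_+\le1$, and so $R/2\le i\le K^2R$. These ranges are disjoint for different $\nu$. The control can therefore compute $w$ from the $i$ ones on stack $-$. It treats the current value of $x_+$, which is below $1/8$, as an empty stack, and then simulates $M$. A suitable $Z$ is computable from $w$ and $\varepsilon$. ∎

**Proof of Corollary 3.** Apply Theorem 1 with $B=1$ and $\varepsilon=0.01$. Replace the halting origin by a path that goes to the middle of its cell and then straight out of the band. By (P2), nothing obstructs this path. The probability of leaving the band is at least $0.99$ if $M$ halts on $w$, and at most $0.01$ otherwise. ∎

## 7 How Much Information Crosses a Band

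**Proof of Theorem 4.** Exponential kinetics can be realized by giving each pair of a site and a type an independent Poisson clock. When the clock rings, the type is placed if it is attachable. Put $q=2k+1$, and let $J$ count the rings up to time $t$ at the $q$ sites of the band in column 0. By Markov's inequality, $J\le3q|T|t$ with probability at least $2/3$.

Fix all the clocks in the nonnegative columns. The assembly in those columns at time $t$ is then determined by the following data for each of the $q$ sites of column $-1$:

- whether it is filled by time $t$;
- if so, its tile type, and how many of the $J$ rings precede its placement.

To see this, replay the rings in order. The data tell us what each ring in column 0 sees to its left. Whatever the seed and the other clocks, there are thus at most $(1+|T|(J+1))^q$ possible outcomes, and at most that many words can be recovered.

Choose $w$ uniformly, independently of the clocks. With probability at least $1/3$, it is recovered and $J\le3q|T|t$. Hence
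$$\frac13\le2^{-n}\big(1+|T|(3q|T|t+1)\big)^q ,$$
which gives $t+1=\Omega(2^{n/q})$. ∎
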